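\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Wd}{\operatorname{width}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\A}{\mathcal{A}}
\let\eps\varepsilon

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Tight bounds for re-pairing brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the re-pairing game of Chistikov and Vyalyi, a well-formed word is erased
two brackets at a time, an opening one together with a closing one further to
the right. The width of the word is the least $w$ such that the erased part
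can be kept a union of at most $w$ intervals throughout.

We show that the largest width of a word of length at most $N$ and height at
most $H$ is $\Theta(\log\min(N,H))$. The previous lower bound was
$\Omega(\sqrt{\log N/\log\log N})$. We also show that the word of the complete
binary tree with $n$ levels has width $\Theta(\log n)$, improving both the
upper and the lower bound. As an application, we determine the cost of
translating one-counter automata with $n$ states and $d$ letters,
$2\le d\le n$, into Parikh-equivalent nondeterministic finite automata: it is
$n^{\Theta(\log d)}$ states. In particular, the $n^{O(\log n)}$ translation of
Atig et~al.\ is optimal up to the constant in the exponent.
\end{abstract}

\section{Introduction}

A player is given a well-formed word of brackets and has to erase all of it.
Each move removes one opening bracket and one closing bracket that stands
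somewhere to its right; the two need not match in the word. The player wants
the erased part to consist of few intervals at all times. For instance, here
is a play with at most two erased intervals, shown by dots:
\[
\texttt{(()(()))}\ \to\ \texttt{.(.(()))}\ \to\ \texttt{...((.))}\ \to\
\texttt{....(..)}\ \to\ \texttt{........}
\]
The least number of intervals that suffices for a word $\sigma$ is its
\emph{width}. Chistikov and Vyalyi~\cite{CV} introduced this game. They proved
that words of length $N$ have width $O(\log N)$, and that some of them have
width $\Omega(\sqrt{\log N/\log\log N})$. How large can the width really be?

\smallskip
\emph{Motivation.}
The width governs the size of finite automata for Parikh images of one-counter
languages. Atig et~al.~\cite{Atig} translate a one-counter automaton (OCA)
with $n$ states, over at most $n$ letters, into a Parikh-equivalent
nondeterministic finite automaton (NFA) with $n^{O(\log n)}$ states. The bound
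on the width in~\cite{CV} shows that $n^{\Omega(\sqrt{\log n/\log\log n})}$
states are needed. The first two open problems of~\cite{CV} ask to close the
gaps for the width, in particular for complete binary trees, and for this
translation. We close these gaps up to constant factors in the width and in
the exponent.

\subsection*{Our contribution}

\begin{enumerate}
\item Every well-formed word of height (nesting depth) $H$ has width
$O(\log H)$, whatever its length (Theorem~\ref{th:upper}).

\item For a family of words associated with stretched binary trees, the width
is $\Omega(\log H)$ (Theorem~\ref{th:lower}). The family contains words of
length polynomial in $H$. Hence the maximum width of a word of length at most
$N$ is
\[
\Theta(\log N).
\]

\item The word $Z(n)$ of the complete binary tree with $n$ levels has width
$\Theta(\log n)$. The bounds in~\cite{CV} were $\Omega(\log n/\log\log n)$ and
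$2^{O(\sqrt{\log n})}$.

\item For OCA with $n$ states over $d$ letters, $2\le d\le n$, the worst-case
size of a smallest Parikh-equivalent NFA is
\[
n^{\Theta(\log d)}
\]
(Theorem~\ref{th:oca}). For $d=n$ this matches the construction
of~\cite{Atig}. For small alphabets the upper bound is also new: the bounds
in~\cite{Atig} are $n^{\mathrm{poly}(d)}$ and $n^{O(\log n)}$.
\end{enumerate}
The main text gives the statements and the ideas. Complete proofs are in the
Appendix, and they do not rely on the results of~\cite{CV} or~\cite{Atig}.

\subsection*{Background and related work}

\paragraph*{Re-pairings and pebbling.}
Plays that only erase matching brackets correspond, for binary trees, to
pebbling strategies~\cite{CV,LT}. On $Z(n)$ they need width $\Theta(n)$. To do
better, Chistikov and Vyalyi erase the closing brackets from left to right and
keep unused opening brackets in long runs. We use this idea at each scale of
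our upper bound. Our hard words belong to a family defined in~\cite{CV}, and
we use their count of the pairs that cross a position (Fact~\ref{f:cross}).
Their lower bound is an induction over fragments of derivation trees; we use
an extremal argument instead.

\paragraph*{Parikh images.}
Parikh's theorem~\cite{Parikh} gives a Parikh-equivalent NFA for every
context-free language. The method of reading a re-pairing off the cycles of
such an NFA comes from~\cite{CV}. We apply it to a different OCA, which lets
us keep the alphabet small. Our translation follows the two-step plan
of~\cite{Atig}: simplify the runs, then use a Strahler-type argument. It also
uses the multiset automaton of Esparza et~al.~\cite{EGKL}, Valiant's
hill-cutting~\cite{Valiant}, and a pigeonhole exchange in the manner of
Eisenbrand and Shmonin~\cite{ES}.

\paragraph*{Grammars of finite index.}
Unboundedness of the width is related to Rozoy's statement~\cite{Rozoy} that
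the Dyck language has no matrix grammar of finite index; see~\cite{CV} for a
discussion of its proof. More recently, Bishop et~al.~\cite{BEEGL} proved that
the word problem of $\mathbb Z$ is not an EDT0L language. We are not aware of
any bounds on the width better than those of~\cite{CV}.

\section{Basic definitions}

\paragraph*{The Dyck language.}
As in~\cite{CV}, brackets are written $+$ and $-$ and are identified with
$\pm1$. Let $\sigma=\sigma(1)\dots\sigma(N)$. \emph{Position} $z$, for
$0\le z\le N$, is the place after the first $z$ symbols, and its \emph{height}
is $h(z)=\sigma(1)+\dots+\sigma(z)$. The word is a \emph{Dyck word}, or
\emph{well-formed}, if all heights are nonnegative and $h(N)=0$. Its height is
$H(\sigma)=\max_z h(z)$. All logarithms written $\log$ are binary.

For positive integers $a_0,\dots,a_k$, put
\[
X(a_0)={+}^{a_0}{-}^{a_0},\qquad
X(a_0,\dots,a_k)={+}^{a_k}\,X(a_0,\dots,a_{k-1})\,X(a_0,\dots,a_{k-1})\,{-}^{a_k}.
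\]
This word has height $a_0+\dots+a_k$. Two special cases are studied
in~\cite{CV}. One is $Z(n)=X(1,\dots,1)$, with $n$ ones. The other is
$Y(m,\ell)=X(a_0,\dots,a_{m\ell-1})$ with $a_i=2^{\lfloor i/\ell\rfloor}$.

\paragraph*{Re-pairings and their width.}
A \emph{re-pairing} of $\sigma$ is a sequence $p$ of pairs $(\ell_t,r_t)$,
$1\le t\le N/2$, which partition $\{1,\dots,N\}$ and satisfy $\ell_t<r_t$,
$\sigma(\ell_t)=+$ and $\sigma(r_t)=-$. The $t$th pair is \emph{erased at time
$t$}, and $B_t$ denotes the union of the first $t$ pairs. Then $\Wd(p)$ is the
maximum over $t$ of the number of maximal intervals in $B_t$, and
$\Wd(\sigma)=\min_p\Wd(p)$. The empty word has width~$0$.

A position $z$ with $0<z<N$ is a \emph{cut} at time $t$ if exactly one of $z$
and $z+1$ is in $B_t$. If $B_t$ consists of $w$ maximal intervals, then the
number of cuts is between $2w-2$ and $2w$.

A pair $(\ell,r)$ \emph{crosses} position $z$ if $\ell\le z<r$. Such a pair
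contributes $1$ to the sum of the signs to the left of $z$, and every other
pair contributes $0$. This gives:

\begin{fact}\label{f:cross}
Let $S$ be a set of pairs of a re-pairing. The number of pairs in $S$ that
cross $z$ is the sum of the signs that belong to pairs in $S$ and lie to the
left of $z$. In particular, exactly $h(z)$ pairs of the re-pairing cross~$z$.
\end{fact}

\section{Upper bound in terms of the height}\label{s:upper}

\begin{theorem}\label{th:upper}
$\Wd(\sigma)\le 5\lceil\log(H(\sigma)+1)\rceil$ for every Dyck word $\sigma$.
\end{theorem}

\paragraph*{Overview.}
Suppose that all maximal runs of pluses have length at least $H/2$. Pair the
$t$th plus with the $t$th minus. At most $H$ pluses are ever left behind, and
they form at most two intervals, so the width is constant. An arbitrary word
is obtained from such a word by inserting Dyck words of half the height. These
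are erased recursively, one at a time, when they are met. Halving the height
thus costs only an \emph{additive} constant. See Appendix~\ref{app:upper}.

\section{Lower bounds}\label{s:lower}

Call a sequence of positive integers $a_0,\dots,a_k$, $k\ge1$, \emph{slow} if
$a_0=a_1=1$ and $a_{i+2}\le 2a_i$ for $0\le i\le k-2$.

\begin{theorem}\label{th:lower}
If $a_0,\dots,a_k$ is slow and $H=a_0+\dots+a_k$, then
\[
\Wd(X(a_0,\dots,a_k))\ \ge\ \frac{\log H-20}{128}.
\]
\end{theorem}

\begin{cor}\label{cor:max}
For $N,H\ge2$, the maximum width of a Dyck word of length at most $N$ and
height at most $H$ is $\Theta(\log\min(N,H))$.
\end{cor}

\begin{proof}
Let $n=\min(N,H)$. The upper bound is Theorem~\ref{th:upper}. For the lower
bound we may assume $n\ge16$. Take $k=\lfloor\log n\rfloor-3$ and
$a_i=2^{\lfloor i/2\rfloor}$. The word $X(a_0,\dots,a_k)$ has length
$\sum_i 2^{k-i+1}a_i<2^{k+3}\le n$, so its height is at most $n$ too. Its
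height is at least $2^{(k-1)/2}$. By Theorem~\ref{th:lower}, its width is at
least $\frac1{256}\log n-O(1)$.
\end{proof}

The sequences that define $Z(n)$ and $Y(m,\ell)$ are slow for $n,\ell\ge2$.
These words have heights $n$ and $\ell(2^m-1)$, so Theorems~\ref{th:upper}
and~\ref{th:lower} give:

\begin{cor}
$\Wd(Z(n))=\Theta(\log n)$ for $n\ge2$, and
$\Wd(Y(m,\ell))=\Theta(m+\log\ell)$ for $m\ge1$, $\ell\ge2$.
\end{cor}

We now outline the proof of Theorem~\ref{th:lower}, which is given in
Appendix~\ref{app:lower}.

\paragraph*{An extremal block.}
The recursive definition splits the word into nested \emph{blocks}. A block
can be erased with few cuts if many of its signs are paired outside it. We
therefore measure three things for a block $X$: its height $A(X)$, the maximum
number $\kappa(X)$ of cuts inside it, and its \emph{load} $\lambda(X)$. The
load is the height plus the number of minuses of $X$ paired outside $X$. We
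pick a block that minimizes
\[
\lambda(X)\cdot K^{\kappa(X)}\cdot A(X)^{-3/2},
\]
where $K$ is a large constant, and show that its height is bounded by a
constant. Comparing this block with the whole word gives the theorem.

\paragraph*{A sweep saves load.}
Suppose the extremal block is high. By minimality, each of its large
sub-blocks contains all of its cuts at some moment. This forces the re-pairing
to sweep through the block from one end to the other. Large sub-blocks are
then erased almost one after another, so they have to share the pairs that
come from outside. Since the sequence is slow, there are about $\rho^2$ or
more sub-blocks of height $A(X)/\rho$. One of them has load
$O(\lambda(X)/\rho^2)$, which contradicts minimality.

\section{An application: Tight bounds for commutative NFA}\label{s:oca}

A transition of an OCA reads a letter or $\eps$, and either adds $-1$, $0$ or
$1$ to a nonnegative counter or tests the counter for zero. A run is accepting
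if it leads from the initial state with counter $0$ to a final state. NFA may
have $\eps$-transitions. The \emph{Parikh vector} $\psi(w)$ counts the
occurrences of each letter in $w$. Two automata are \emph{Parikh-equivalent}
if their languages have the same set of Parikh vectors.

Let $s(n,d)$ be the least number such that every OCA with at most $n$ states
over $d$ letters has a Parikh-equivalent NFA with at most $s(n,d)$ states.

\begin{theorem}\label{th:oca}
There are constants $c,C>0$ such that, whenever $2\le d\le n$,
\[
n^{c\log d}\ \le\ s(n,d)\ \le\ n^{C\log d}.
\]
\end{theorem}

The lower bound follows from Corollary~\ref{cor:max} and the next lemma, which
is proved in Appendix~\ref{app:nfa-lower}.

\begin{lemma}\label{l:reduction}
Let $\sigma$ be a Dyck word of length $N>0$, and let $m\ge2$. There is an OCA
with $3N$ letters and at most $4Nm^3$ states for which every Parikh-equivalent
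NFA has at least $m^{2\Wd(\sigma)-2}$ states.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:oca}]
Let $d$ be at least a sufficiently large constant $d_0$. By
Corollary~\ref{cor:max}, some word $\sigma$ of length $N\le d^{1/4}/4$ has
width $\Omega(\log d)$. Apply Lemma~\ref{l:reduction} with
$m=\lfloor n^{1/4}\rfloor$. We have $3N\le d$ and $4Nm^3\le n$, so
$s(n,d)\ge n^{\Omega(\log d)}$. For $d<d_0$ it is enough that $s(n,d)\ge n$,
as the language $\{\la^{n-1}\}$ shows.
\end{proof}

In Lemma~\ref{l:reduction}, the OCA guesses a number from $\{1,\dots,m\}$ for
each position of $\sigma$. An accepting path of the NFA yields a re-pairing,
and the current state has to determine the numbers guessed at all the current
cuts.

The upper bound is proved in Appendix~\ref{app:nfa-upper} in two steps.
\begin{enumerate}
\item Every run without zero tests can be rearranged, keeping its Parikh
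vector, so that the counter makes only $O(d)$ disjoint long excursions.
\item Short excursions are simulated with a counter of polynomial size. The
long ones form a forest with $O(d)$ leaves, and it can be traversed with
$O(\log d)$ pending tasks.
\end{enumerate}

\begin{remark}
Theorem~5 of~\cite{CV} states that NFA for the Parikh image of the complete
OCA $\mathcal H_n$ of~\cite{Atig} need $n^{\Omega(\Wd(\sigma))}$ states, for
every Dyck word $\sigma$ of length $O(\sqrt n)$. With Corollary~\ref{cor:max},
it gives the bound $n^{\Omega(\log n)}$ for that family as well.
\end{remark}

\section{Open problems}

The constants in our upper and lower bounds are far apart. Does
$\Wd(Z(n))/\log n$ have a limit, and what is it?

Our lower bound uses the regular structure of the words $X(a_0,\dots,a_k)$. We
do not know the width of a uniformly random Dyck word, or how to approximate
the width of a given word within a constant factor in polynomial time.

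Finally, we do not settle the last question of~\cite{CV}. It concerns the size
of two-way transducers that output only Dyck words and can output every Dyck
word of a given length.

\appendix

\section{Proofs for Section~\ref{s:upper}}\label{app:upper}

\begin{claim}\label{c:fifo}
Let $\tau$ be a Dyck word of height at most $H$ in which every maximal run of
pluses has length at least $q$. Then $\Wd(\tau)\le\lceil H/q\rceil+1$.
\end{claim}

\begin{proof}
At time $t$, erase the $t$th plus and the $t$th minus. Let $r$ be the index of
this minus. Then $B_t\subseteq[1,r]$, and $[1,r]\setminus B_t$ consists of the
last $h(r)\le H$ pluses before $r$. Suppose they form $g$ intervals. All of
these, except perhaps the first, are entire runs. So $g=0$ or
$1+(g-1)q\le H$, and in both cases $g\le\lceil H/q\rceil$. The set $B_t$ has
at most $g+1$ intervals.
\end{proof}

\begin{claim}\label{c:insert}
Suppose that
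\begin{equation}\label{eq:insert}
\sigma=u_0\,\tau(1)\,u_1\,\tau(2)\,u_2\cdots\tau(M)\,u_M,
\end{equation}
where $\tau$ is a nonempty Dyck word and all $u_i$ are Dyck words of width at
most $w$. Then $\Wd(\sigma)\le\Wd(\tau)+w+2$.
\end{claim}

\begin{proof}
Follow an optimal re-pairing of $\tau$. Replace its move $(\ell,r)$ by a
\emph{round}: erase $\tau(\ell)$ and $\tau(r)$, then erase $u_\ell$ optimally,
and then erase $u_r$ optimally.

After round $t$, the erased set is the union of the segments $\tau(i)u_i$ over
$i\in B_t$. It has at most $\Wd(\tau)$ intervals. At any time during the
round, the erased set is obtained from this union by removing at most two
intervals, $u_\ell$ and $u_r$, and adding at most $w$ intervals inside one of
them. So it has at most $\Wd(\tau)+2+w$ intervals.

After the last round, erase $u_0$. This needs at most $w+1$ intervals.
\end{proof}

\begin{claim}\label{c:skeleton}
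If $H(\sigma)\ge q\ge1$, then $\sigma$ has a factorization~\eqref{eq:insert}
in which $H(u_i)<q$ for all $i$, $H(\tau)\le H(\sigma)$, and every maximal run
of pluses in $\tau$ has length at least $q$.
\end{claim}

\begin{proof}
Consider the ordered forest of $\sigma$, whose nodes are the pairs of matching
brackets. The \emph{rank} of a node is the number of nodes on a longest
downward path from it. Keep all nodes of rank at least $q$. For each node of
rank exactly $q$, also keep one longest downward path from it. The set of kept
nodes is nonempty and closed under taking ancestors. Let $\tau$ be its word;
clearly $H(\tau)\le H(\sigma)$.

The other nodes form whole subtrees whose roots have rank less than $q$. This
gives the factorization, with $H(u_i)<q$.

A node of rank greater than $q$ has a kept child. So every leaf of the kept
forest is the end of one of the chosen paths. Such a path has $q$ nodes, and
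no kept node branches off it. Hence every factor ${+}{-}$ of $\tau$ is the
middle of a factor ${+}^q{-}^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
We show by induction on $s$ that $H(\sigma)<2^s$ implies $\Wd(\sigma)\le5s$.
For $s=0$ the word is empty. Let $s\ge1$ and $q=2^{s-1}$. If $H(\sigma)<q$,
use the inductive hypothesis. Otherwise apply Claim~\ref{c:skeleton}. We have
$\Wd(\tau)\le3$ by Claim~\ref{c:fifo}, and $\Wd(u_i)\le5(s-1)$ by the
inductive hypothesis. Claim~\ref{c:insert} gives $\Wd(\sigma)\le5s$.
\end{proof}

\section{Proof of the lower bound on the width}\label{app:lower}

Fix a slow sequence $a_0,\dots,a_k$ and a re-pairing $p$ of
$W=X(a_0,\dots,a_k)$. Write $A_i=a_0+\dots+a_i$, so that $H=A_k$.

\subsection{Blocks, cuts, and loads}

\begin{claim}\label{c:growth}
$A_{i+1}\le2A_i$ for $i<k$, and $(A_j/A_i)^2\le18\cdot2^{j-i}$ for
$i\le j\le k$.
\end{claim}

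\begin{proof}
Since the sequence is slow, $A_{i+2}\le2+2A_i$. Hence $A_1=2A_0$, and
$A_{i+1}\le2+2A_{i-1}\le2A_i$ for $i\ge1$. Also
$A_{i+2r}+2\le2^r(A_i+2)\le3\cdot2^rA_i$, and so $A_{i+2r+1}\le6\cdot2^rA_i$.
Squaring these two bounds gives the second assertion.
\end{proof}

The whole word $W$ is the \emph{block} of level $k$. A block of level $i>0$
consists of $a_i$ \emph{own} pluses, two blocks of level $i-1$, and $a_i$ own
minuses. A block of level $0$ has own signs only. Every symbol is an own sign
of exactly one block. For a block $X$ of level $i$, put $A(X)=A_i$. This block
starts and ends at height $H-A(X)$.

A block is \emph{partial} at time $t$ if some but not all of its symbols are
in $B_t$. The times at which a block is partial form an interval, its
\emph{lifetime}. A cut is \emph{inside} a block if both adjacent symbols
belong to the block. So a block is partial exactly when there is a cut inside
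it. Let $\kappa(X)$ be the maximum, over all times, of the number of cuts
inside~$X$.

A pair \emph{enters} $X$ if its plus is to the left of $X$ and its minus is in
$X$. Let $f(X)$ be the number of such pairs. The \emph{load} of $X$ is
\[
\lambda(X)=A(X)+f(X).
\]
By Fact~\ref{f:cross}, exactly $H-A(X)$ pairs cross the start of $X$. Each of
them either enters $X$ or jumps over it. Therefore
\begin{equation}\label{eq:load}
\lambda(X)=H-\#\{\text{pairs with the plus to the left of $X$ and the minus to its right}\}.
\end{equation}
For blocks $Y\subseteq X$ we thus have $\lambda(Y)\le\lambda(X)$, and clearly
also $\kappa(Y)\le\kappa(X)$.

\begin{claim}\label{c:lifetimes}
Suppose that $P\ge1$ disjoint sub-blocks of $X$ are partial at the same time.
Then one of them, $Y$, satisfies $\kappa(X)-\kappa(Y)\ge(P-2)/2$.
\end{claim}

\begin{proof}
Let $t$ be this time and let $u=\lfloor(P-1)/2\rfloor$. Among the $P$ blocks,
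mark $u$ whose lifetimes start earliest and $u$ whose lifetimes end latest.
Since $2u<P$, some block $Y$ is unmarked. Let $t'$ be a time in the lifetime
of $Y$. If $t'\le t$, then the first $u$ marked blocks are all partial at time
$t'$. If $t'\ge t$, then the second $u$ marked blocks are. In both cases at
least $u$ cuts inside $X$ are not inside $Y$. So $\kappa(Y)\le\kappa(X)-u$.
\end{proof}

\subsection{The extremal block}

Put $K=2^{32}$ and
\[
\Phi(X)=\lambda(X)\,K^{\kappa(X)}A(X)^{-3/2}.
\]

\begin{lemma}\label{l:main}
If a block $X$ minimizes $\Phi$, then $A(X)<2^{20}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
For a minimizing block $X$ we have $\Phi(X)\ge A(X)^{-1/2}>2^{-10}$, by
Lemma~\ref{l:main}. Since $\lambda(W)=A(W)=H$, it follows that
$2^{32\kappa(W)}H^{-1/2}=\Phi(W)>2^{-10}$. Thus
$2\Wd(p)\ge\kappa(W)>(\log H-20)/64$.
\end{proof}

In the rest of this section we prove Lemma~\ref{l:main}. Let $X$ minimize
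$\Phi$, and suppose for a contradiction that $A:=A(X)\ge2^{20}$. For every
block $Y\subseteq X$, minimality says that
\[
\frac{\lambda(X)}{\lambda(Y)}\cdot K^{\kappa(X)-\kappa(Y)}
\le\Bigl(\frac{A}{A(Y)}\Bigr)^{3/2}.
\]
Both factors on the left are at least $1$, so
\begin{align}
\kappa(X)-\kappa(Y)&\le\tfrac32\log_K\bigl(A/A(Y)\bigr),\label{eq:kappa}\\
\lambda(Y)&\ge\bigl(A/A(Y)\bigr)^{-3/2}\lambda(X).\label{eq:lambda}
\end{align}

We use two levels below that of $X$. Let $v$ be the largest level with
$A_v\le2^{-15}A$. By Claim~\ref{c:growth}, $A_v>2^{-16}A\ge16$. Let $y$ be the
largest level with $A_y\le A_v/16$. Then $y<v$ and $A_y>A_v/32$. In
particular,
\begin{equation}\label{eq:scales}
A/A_y<2^{21},\qquad\text{so}\qquad \log_K(A/A_y)<2/3.
\end{equation}
Let $Y_1,\dots,Y_L$ be the blocks of level $y$ in $X$, from left to right.

\begin{claim}\label{c:imbalance}
At every time and for every $i$, the sum of the erased signs in $Y_i$ is at
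most $5A_y$ in absolute value.
\end{claim}

\begin{proof}
For $l\le y$, let $P_l$ be the number of blocks of level $l$ in $X$ that are
partial at the given time. By Claim~\ref{c:lifetimes}, \eqref{eq:kappa}
and~\eqref{eq:scales},
\[
P_l\le2+3\log_K(A/A_l)\le4+3\log_K(A_y/A_l)\le4+\ln(A_y/A_l).
\]
The erased own signs of a block of level $l$ sum to $0$ if the block is not
partial. Otherwise their sum is at most $a_l$ in absolute value. Hence the sum
in question is bounded in absolute value by
\[
\sum_{l\le y}a_lP_l\le4A_y+\sum_{l\le y}a_l\ln\frac{A_y}{A_l}
\le4A_y+\int_0^{A_y}\ln\frac{A_y}{x}\,dx=5A_y.\qedhere
\]
\end{proof}

\subsection{The sweep}

Reversing $W$ and flipping all signs gives $W$ again. This \emph{reflection}
maps re-pairings to re-pairings and blocks to blocks. It preserves $A$ and
$\kappa$, and by~\eqref{eq:load} it preserves $\lambda$. So we are free to
replace $p$ and $X$ by their reflections.

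\begin{claim}\label{c:sweep}
Possibly after a reflection, there are times $t_1<\dots<t_L$ with the
following property. For $1<i<L$, at time $t_i$ all symbols of $X$ to the left
of $Y_i$ are erased, and no symbol of $X$ to the right of $Y_i$ is erased.
\end{claim}

\begin{proof}
By~\eqref{eq:kappa} and~\eqref{eq:scales}, $\kappa(X)-\kappa(Y_i)<1$, so
$\kappa(Y_i)=\kappa(X)$. This number is positive, because $X$ has more than
two symbols. Let $t_i$ be a time at which there are $\kappa(X)$ cuts inside
$Y_i$. At this time $Y_i$ is partial, and there are no other cuts inside $X$.
So the part of $X$ to the left of $Y_i$ is either fully erased or untouched,
and the same holds for the part to the right.

It follows that the times $t_i$ are distinct. Moreover, at time $t_i$ a block
$Y_j$ is fully erased if $t_j<t_i$, and untouched if $t_j>t_i$. After a
reflection we may assume that $t_1<t_L$.

At time $t_1$ the block $Y_L$ is untouched. Hence so is everything in $X$ to
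the right of $Y_1$, and $t_1<t_i$ for all $i>1$. In the same way, $t_i<t_L$
for all $i<L$. So for $1<i<L$, at time $t_i$ the block $Y_1$ is erased and the
block $Y_L$ is untouched. This is the required property, and it implies that
the times increase.
\end{proof}

Let $V_1,\dots,V_M$ be the blocks of level $v$ in $X$, from left to right. Put
$\rho=A/A_v\ge2^{15}$. By Claim~\ref{c:growth}, $M\ge\rho^2/18\ge4$. Each
$V_r$ contains $b=2^{v-y}\ge2$ blocks of level $y$.

For $1<r<M$, the nearest blocks of level $y$ on the two sides of $V_r$ are
$Y_{(r-1)b}$ and $Y_{rb+1}$. Both indices are strictly between $1$ and $L$.
Define the time interval
\[
T_r=\bigl(t_{(r-1)b},\ t_{rb+1}\bigr],
\]
and let $e_r$ be the number of pairs that enter $X$ and are erased during
$T_r$. The intervals $T_r$ and $T_{r'}$ are disjoint if $|r-r'|\ge2$, so
\begin{equation}\label{eq:share}
\sum_{1<r<M}e_r\le2f(X)\le2\lambda(X).
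\end{equation}

\begin{claim}\label{c:load}
$\lambda(V_r)\le2e_r$ for $1<r<M$.
\end{claim}

\begin{proof}
Let $z$ be the start position of $V_r$ and let $i=(r-1)b$. Let $S$ be the set
of pairs that are erased during $T_r$ and have at least one symbol in $X$. By
Claim~\ref{c:sweep}, all symbols of $V_r$ are erased during $T_r$. So every
pair that enters $V_r$ belongs to $S$ and crosses $z$. By Fact~\ref{f:cross},
$f(V_r)$ is at most the sum of the signs that belong to pairs in $S$ and lie
to the left of $z$. By Claim~\ref{c:sweep}, these signs are exactly the
following.
\begin{itemize}
\item The $e_r$ pluses to the left of $X$ whose pairs enter $X$ during $T_r$.
\item The signs of $Y_i$ that are not erased at time $t_i$. All the signs of
$Y_i$ sum to $0$, so these sum to at most $5A_y$, by Claim~\ref{c:imbalance}.
\item All signs between $Y_i$ and $V_r$. Their sum is
$(H-A_v)-(H-A_y)=A_y-A_v$.
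\end{itemize}
Thus $\lambda(V_r)=f(V_r)+A_v\le e_r+6A_y$. On the other hand,
$\lambda(V_r)\ge A_v\ge16A_y$, so $6A_y\le\lambda(V_r)/2$. The claim follows.
\end{proof}

By~\eqref{eq:share} and Claim~\ref{c:load}, some $r$ satisfies
\[
\lambda(V_r)\le\frac{4\lambda(X)}{M-2}\le\frac{8\lambda(X)}{M}
\le\frac{144\,\lambda(X)}{\rho^2}.
\]
But $\lambda(V_r)\ge\rho^{-3/2}\lambda(X)$ by~\eqref{eq:lambda}. Hence
$\rho\le144^2<2^{15}$, a contradiction. This proves Lemma~\ref{l:main}.

\section{Proof of the lower bound for commutative NFA}\label{app:nfa-lower}

In this section we prove Lemma~\ref{l:reduction}.

\subsection{The language}

Call $x\in\mathbb N^N$ \emph{balanced} if
$\sigma(1)^{x_1}\cdots\sigma(N)^{x_N}$ is a Dyck word. This condition is a
system of homogeneous linear equations and non-strict inequalities on $x$.
Over the letters $\la_i,\lb_i,\lc_i$, $1\le i\le N$, consider the language of
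all words
\[
\prod_{i=1}^N\bigl(\la_i\,\lb_i^{\,v_{i-1}}\,\lc_i^{\,v_i}\bigr)^{x_i},
\]
where $v=(v_0,\dots,v_N)\in\{1,\dots,m\}^{N+1}$, and $x$ is balanced with all
$x_i\ge1$.

The following OCA recognizes this language. For each $i$ and each
$u,u'\in\{1,\dots,m\}$, it has a chain of $u+u'+2$ states that reads
$\la_i\lb_i^{u}\lc_i^{u'}$ and adds $\sigma(i)$ to the counter. From the end
of the chain $(i,u,u')$, there are $\eps$-transitions to its own start and to
the starts of all chains $(i+1,u',u'')$. A new initial state has
$\eps$-transitions to the starts of the chains with $i=1$. The ends of the
chains with $i=N$ lead to a new final state by a zero test. There are at most
$Nm^2(2m+2)+2\le4Nm^3$ states.

Let $E_v$ be the linear space defined by the equations
\[
\#\lb_i=v_{i-1}\cdot\#\la_i,\qquad \#\lc_i=v_i\cdot\#\la_i\qquad(1\le i\le N).
\]
Since all $x_i$ are positive, the Parikh vector of a word of the language lies
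in exactly one $E_v$. We call this $v$ its \emph{type}.

Fix a Parikh-equivalent NFA $\A$ with $n_0$ states. For a path $\pi$ in $\A$,
let $\psi(\pi)$ be the Parikh vector of the word it reads, and let $x_i(\pi)$
be the number of letters $\la_i$ in this word. Every accepting path has a
type. Two paths \emph{meet} if they have a common state.

\subsection{From an accepting path to a re-pairing}

\begin{claim}\label{c:cycle}
If a cycle $C$ meets an accepting path $\pi$ of type $v$, then
$\psi(C)\in E_v$ and $x(C)$ is balanced.
\end{claim}

\begin{proof}
For every $j\ge0$ there is an accepting path with vector
$\psi(\pi)+j\psi(C)$. Two of these paths have the same type $v'$. By
linearity, both $\psi(C)$ and $\psi(\pi)$ lie in $E_{v'}$, and so $v'=v$.
Next, $x(\pi)+jx(C)$ is balanced for every $j$. Divide the balance conditions
by $j$ and let $j\to\infty$.
\end{proof}

In particular, a cycle that reads $\la_i$ or $\la_{i+1}$ determines the
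coordinate $v_i$ of the type of every accepting path that it meets.

\begin{claim}\label{c:hall}
For every $v$ there are an accepting path $\pi$ of type $v$ and a partition of
$\{1,\dots,N\}$ into pairs $(\ell,r)$ with the following properties. Each pair
has $\ell<r$, $\sigma(\ell)=+$ and $\sigma(r)=-$, and some cycle that meets
$\pi$ reads both $\la_\ell$ and $\la_r$.
\end{claim}

\begin{proof}
The vector $(n_0,\dots,n_0)$ is balanced. Take an accepting path $\pi$ of type
$v$ with $x(\pi)=(n_0,\dots,n_0)$. Remove cycles from $\pi$, one after
another, until no state repeats. Fewer than $n_0$ transitions remain, and
every removed cycle meets $\pi$.

Join a plus $\ell$ of $\sigma$ to a minus $r>\ell$ if some removed cycle reads
both $\la_\ell$ and $\la_r$. Let $P$ be a set of pluses and $\Gamma(P)$ its
set of neighbours. For a removed cycle $C$, the word
$\sigma(1)^{x_1(C)}\cdots\sigma(N)^{x_N(C)}$ is a Dyck word by
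Claim~\ref{c:cycle}. Matching its brackets shows that
$\sum_{\ell\in P}x_\ell(C)\le\sum_{r\in\Gamma(P)}x_r(C)$. Summing over the
removed cycles, we get
\[
n_0|P|-n_0<\sum_C\sum_{\ell\in P}x_\ell(C)
\le\sum_C\sum_{r\in\Gamma(P)}x_r(C)\le n_0|\Gamma(P)|.
\]
So $|P|\le|\Gamma(P)|$. The word $\sigma$ has as many pluses as minuses, and
Hall's theorem gives a perfect matching.
\end{proof}

\begin{claim}\label{c:state}
For every $v$ there are a state $q$ on an accepting path of type $v$, and a
set $I$ of at least $2\Wd(\sigma)-2$ indices, such that the type of every
accepting path through $q$ agrees with $v$ on $I$.
\end{claim}

\begin{proof}
Take $\pi$ and the pairs from Claim~\ref{c:hall}. For each pair, choose a
point along $\pi$ at which $\pi$ visits a state of the corresponding cycle.
Order the pairs by these points, breaking ties arbitrarily. The result is a
re-pairing of $\sigma$. At some time $t\ge1$ it has at least $2\Wd(\sigma)-2$
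cuts; let $I$ be the set of these cuts. Split $\pi=\pi_1\pi_2$ at the point
chosen for the $t$th pair, and let $q$ be the state at this point.

Let $\pi_1'\pi_2'$ be any accepting path, split at a visit to $q$, and let
$i\in I$. Exactly one of $i$ and $i+1$ is erased at time $t$. So one of the
letters $\la_i,\la_{i+1}$ is read by a cycle that meets $\pi_1$, and the other
by a cycle that meets $\pi_2$. By Claim~\ref{c:cycle}, the types of the
accepting paths $\pi_1\pi_2'$ and $\pi_1'\pi_2$ both have $i$th coordinate
$v_i$. Thus the equation $\#\lc_i=v_i\cdot\#\la_i$ holds for all three terms
on the right-hand side of
\[
\psi(\pi_1'\pi_2')=\psi(\pi_1\pi_2')+\psi(\pi_1'\pi_2)-\psi(\pi_1\pi_2).
\]
It therefore holds for the left-hand side. So the type of $\pi_1'\pi_2'$ has
$i$th coordinate $v_i$.
\end{proof}

Assign to each of the $m^{N+1}$ types the state given by Claim~\ref{c:state}.
All types assigned to one state agree on at least $2\Wd(\sigma)-2$ fixed
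coordinates. So there are at most $m^{N+1-(2\Wd(\sigma)-2)}$ of them. Hence
$n_0\ge m^{2\Wd(\sigma)-2}$, which proves Lemma~\ref{l:reduction}.

\section{Proof of the upper bound for commutative NFA}\label{app:nfa-upper}

Fix an OCA with $n$ states over $d$ letters, $2\le d\le n$. We view runs as
sequences of transitions. A run is \emph{well-formed} if it has no zero tests,
and the counter ends at its initial value and never drops below it. Let
$L_{p,q}$ be the set of words read by well-formed runs from state $p$ to
state~$q$.

It suffices to build an NFA with $n^{O(\log d)}$ states for the Parikh image
of each $L_{p,q}$. Indeed, after adding one state that empties the counter, we
may assume that acceptance requires counter value $0$. Accepting runs are then
concatenations of well-formed runs and zero tests. Take the states of the OCA,
keep its zero tests as ordinary transitions, and insert the NFA for $L_{p,q}$
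between $p$ and $q$, for all $p$ and $q$. The result is a Parikh-equivalent
NFA that is larger by a factor of $O(n^2)$.

\subsection{Runs with few long excursions}

An \emph{excursion} is a factor of a run that goes from an increment to the
matching decrement, inclusive. Any two excursions in a well-formed run are
nested or disjoint. Put $D=n^2(n^3+1)$, and call an excursion \emph{long} if
it has at least $D+2$ transitions.

\begin{claim}\label{c:pumps}
A long excursion contains $n$ disjoint nonempty \emph{pumps}, of total length
at most $D$. Each pump consists of one or two factors, and avoids the first
and last transition of the excursion. Deleting any set of pumps, or doubling
the factors of any set of pumps, gives an excursion between the same two
states.
\end{claim}

\begin{proof}
Let $P^\circ$ be the excursion without its first and last transition. If the
counter rises by at most $n^3$ in $P^\circ$, put $R=P^\circ$. Otherwise, let
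$R$ be the maximal factor around a highest point of $P^\circ$ in which the
counter stays within $n^3$ of its maximum. In both cases $R$ is well-formed.

Suppose that $|R|\ge D$. Split the first $D$ transitions of $R$ into $n$
windows of $n(n^3+1)$ transitions each. Only $n(n^3+1)$ configurations (pairs
of a state and a counter value) can occur in $R$. So each window contains a
nonempty factor that starts and ends in the same configuration. Take these
factors as the pumps.

Now suppose that $|R|<D$. Then $R\ne P^\circ$, so the counter rises by exactly
$n^3$ in $R$. Measure counter values from the start of $R$, and fix a highest
point. For $0\le c\le n^3$, let $\xi_c$ be the last visit to value $c$ up to
this point, and let $\eta_c$ be the first visit to value $c$ from this point
on. For $1\le u\le n$, the range $[(u-1)n^2,un^2]$ contains $n^2+1$ values. So
it contains values $c<c'$ such that the states at $\xi_c$ and $\xi_{c'}$
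coincide, and so do the states at $\eta_{c'}$ and $\eta_c$.

The $u$th pump consists of the factor $\alpha$ from $\xi_c$ to $\xi_{c'}$ and
the factor $\beta$ from $\eta_{c'}$ to $\eta_c$. Their effects on the counter
are opposite. The factor $\alpha$ never goes below its initial value, and
$\beta$ never goes below its final value. So if $R'$ is a well-formed run
between the states at $\xi_c$ and $\eta_c$, then so is $\alpha^jR'\beta^j$ for
every $j\ge0$. The pumps are nested, and the claim follows by applying this
observation from the innermost pump outwards.
\end{proof}

\begin{lemma}\label{l:few}
Every Parikh vector of $L_{p,q}$ is realized by a well-formed run from $p$ to
$q$ that has no $9(d+1)$ pairwise disjoint long excursions.
\end{lemma}

\begin{proof}
The \emph{profile} of a run lists the lengths of all its excursions, in the
order in which they start. Fix the Parikh vector and a feasible length of the
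run. Among the finitely many well-formed runs from $p$ to $q$ with this vector
and this length, let $\rho$ have the lexicographically largest profile.

Suppose that $\rho$ has $s=9(d+1)$ disjoint long excursions $P_1,\dots,P_s$,
listed from left to right. Number the pumps in each of them from $1$ to $n$.
For $x\in\{0,\dots,n\}^s$, take the first $x_j$ pumps of $P_j$ for every $j$.
Let $F(x)\in\mathbb N^{d+1}$ record their total Parikh vector and their total
length. Every entry of $F(x)$ is at most $sD$, and
$sD+1\le9(n+1)^6\le(n+1)^8$. So $F$ takes at most $(n+1)^{8(d+1)}<(n+1)^s$
values, and $F(x)=F(x')$ for some $x\ne x'$.

Obtain a run $\rho^+$ from $\rho$ as follows. If $x_j<x_j'$, double the pumps
$x_j+1,\dots,x_j'$ of $P_j$. If $x_j>x_j'$, delete its pumps
$x_j'+1,\dots,x_j$. Obtain $\rho^-$ in the same way, with $x$ and $x'$
exchanged. Both are well-formed runs from $p$ to $q$, with the same Parikh
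vector and the same length as $\rho$. The length of each $P_j$ changes by
opposite amounts in $\rho^+$ and in $\rho^-$, and it does change if
$x_j\ne x_j'$.

Let $j$ be the least index with $x_j\ne x_j'$. The three runs agree up to and
including the first transition of $P_j$. An excursion that starts in this
common prefix either contains $P_i$ or is disjoint from it, for each $i\ge j$.
So its length changes by opposite amounts in $\rho^+$ and $\rho^-$. Consider
the first of these excursions whose length changes; it exists, because $P_j$
is one of them. It becomes longer in $\rho^+$ or in $\rho^-$. That run has a
lexicographically larger profile than $\rho$, a contradiction.
\end{proof}

\subsection{The automaton}

Consider the context-free grammar with nonterminals $[p,c,q]$, where $p$ and
$q$ are states and $0\le c\le D$. Its rules are as follows; here $a$ and $b$
are letters or $\eps$.
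\begin{enumerate}
\renewcommand{\labelenumi}{(G\arabic{enumi})}
\item $[q,0,q]\to\eps$.
\item $[p,c,q]\to a\,[p',c+\delta,q]$, for each transition from $p$ to $p'$
that reads $a$ and adds $\delta$, provided that $0\le c+\delta\le D$.
\item $[p,0,q]\to a\,[p',0,q']\,b$, for each increment from $p$ to $p'$ that
reads $a$ and each decrement from $q'$ to $q$ that reads $b$.
\item $[p,0,q]\to[p,0,r]\,[r,0,q]$, for each state $r$.
\end{enumerate}
By induction on derivations, each word derived from $[p,c,q]$ is read by a run
without zero tests from configuration $(p,c)$ to configuration $(q,0)$. In
particular, $[p,0,q]$ derives only words from $L_{p,q}$. The \emph{index} of a
derivation is the largest number of nonterminals in one of its sentential
forms.

\begin{claim}\label{c:index}
Let $\rho$ be a well-formed run from $p$ to $q$, and let $\mu$ be the maximum
number of pairwise disjoint long excursions in it. Then the word read by
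$\rho$ has a derivation from $[p,0,q]$ of index at most
$1+\lceil\log(\mu+1)\rceil$.
\end{claim}

\begin{proof}
Use induction on the length of $\rho$. If $\mu=0$, then the counter rises by
at most $D$, and rules (G1) and (G2) give a derivation of index $1$.

Let $\mu\ge1$. If $\rho$ is a single excursion, apply (G3) and the inductive
hypothesis. Otherwise $\rho$ is a concatenation of two nonempty well-formed
runs, whose parameters satisfy $\mu_1+\mu_2=\mu$. Apply (G4). First complete
the derivation for a part with $\mu_i\le\lfloor\mu/2\rfloor$, and then the
derivation for the other part. The first phase has index at most
\[
2+\lceil\log(\lfloor\mu/2\rfloor+1)\rceil=1+\lceil\log(\mu+1)\rceil,
\]
and the second phase obeys the same bound.
\end{proof}

Put $J=1+\lceil\log(9(d+1))\rceil$. Following~\cite{EGKL}, consider the NFA
whose states are the multisets of at most $J$ nonterminals. It starts from
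$\{[p,0,q]\}$ and accepts in the empty multiset. A step applies a rule to one
nonterminal of the multiset and reads the letters of this rule. If the rule
has two letters, the step goes through an auxiliary state, which stores the
new multiset and the second letter.

The Parikh vectors accepted by this NFA are exactly those of the words that
have a derivation from $[p,0,q]$ of index at most $J$. All these words belong
to $L_{p,q}$. By Lemma~\ref{l:few} and Claim~\ref{c:index}, every Parikh
vector of $L_{p,q}$ arises in this way. The number of states is at most
\[
(d+1)\bigl(n^2(D+1)+1\bigr)^J=n^{O(\log d)}.
\]
This completes the proof of Theorem~\ref{th:oca}.

\end{document}
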